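\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{\textbf{Theorem}}
\newtheorem{COR}[THM]{\textbf{Corollary}}
\newtheorem{LEM}[THM]{\textbf{Lemma}}
\newtheorem{CON}{\textbf{Conjecture}}

\begin{document}
\title{A proof of the Caro--Henning conjecture on directed domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph. The \emph{directed domination number} $\Gamma_d(G)$ is the largest domination number of an orientation of $G$. In 2010, Caro and Henning conjectured that for each $r\ge 3$ the maximum of $\Gamma_d$ over $r$-regular graphs is $n/2$. The upper bound was known for graphs with a perfect matching, and it follows from earlier work when $r=3$. In this note we prove the conjecture. More generally, we show that $\Gamma_d(G)\le \Delta n/(\Delta+\delta)$ whenever $G$ has minimum degree $\delta\ge 3$ and maximum degree $\Delta$, and that this is sharp for all such $\delta$ and $\Delta$. We also prove that every $r$-regular graph satisfies $\Gamma_d(G)\ge (1-o(1))\,n\log_2 r/r$, which is asymptotically best possible and answers a question of the same authors.
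\end{abstract}

\section{Introduction and notation}

All graphs are finite and simple. Digraphs have no loops or parallel arcs, but two opposite arcs are allowed. Let $D$ be a digraph with vertex set $V(D)$, and write $|D|=|V(D)|$. For $x\in V(D)$, the sets of outneighbors and inneighbors of $x$ are $N_D^+(x)$ and $N_D^-(x)$, and their sizes are $d_D^+(x)$ and $d_D^-(x)$. We put
\[
N_D^+[x]=N_D^+(x)\cup\{x\},\qquad N_D^-[x]=N_D^-(x)\cup\{x\}.
\]
We call $D$ \emph{strong} if each of its vertices can reach each other vertex by a directed path. A nonempty set $X\subseteq V(D)$ is \emph{strong} if the induced subdigraph $D[X]$ is strong. In particular, every one-element set is strong. A graph $H$ is \emph{factor-critical} if $H-v$ has a perfect matching for every vertex $v$; such a graph is connected and has odd order. We write $\log$ for the logarithm to base $2$.

A set $S\subseteq V(D)$ is \emph{dominating} if every vertex outside $S$ has an inneighbor in $S$. The least size of such a set is $\gamma(D)$. The \emph{directed domination number}, or \emph{orientable domination number}, of a graph $G$ is
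\[
\Gamma_d(G)=\max\{\gamma(D) : D \text{ is an orientation of } G\}.
\]
This parameter was introduced by Chartrand, VanderJagt and Yue~\cite{CVY}; see~\cite{ABKKR,BGKMOO} for recent work. For complete graphs it goes back to a problem of Sch\"utte on tournaments, for which Erd\H{o}s proved the following.

\begin{THM}[Erd\H{o}s~\cite{Er}]\label{erdos}
For $n\ge 2$, we have $\log n-2\log\log n\le \Gamma_d(K_n)\le \log(n+1)$.
\end{THM}

Caro and Henning~\cite{CH} observed that every $n$-vertex graph $G$ with independence number $\alpha(G)$ and matching number $\alpha'(G)$ satisfies
\begin{equation}\label{basic}
\alpha(G)\le \Gamma_d(G)\le n-\alpha'(G).
\end{equation}
For the lower bound, make the vertices of an independent set into sources. For the upper bound, take the tails of the arcs of a matching together with the unmatched vertices. They then studied the maximum $M(n,r)$ and the minimum $m(n,r)$ of $\Gamma_d(G)$ over all $r$-regular graphs $G$ with $n$ vertices. Disjoint triangles show that $M(n,2)$ can be as large as $2n/3$. They expected this behavior to disappear for larger degrees.

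\begin{CON}[Caro--Henning~\cite{CH}]\label{CHC}
For $r\ge 3$, we have $M(n,r)=n/2$.
\end{CON}

The substance of Conjecture~\ref{CHC} is the upper bound. Equality can only be meant up to rounding and for $n$ not too small, as $K_{r+1}$ shows.

By~\eqref{basic}, the upper bound holds for graphs with a perfect matching. Using Vizing's theorem, Caro and Henning proved that $M(n,r)\le \frac{r+2}{r+1}\cdot\frac n2$. They improved this for connected graphs with the matching bounds of Henning and Yeo~\cite{HY}, obtaining for example $\max\{6n/11,(n+1)/2\}$ when $r=4$. Those matching bounds are tight, so~\eqref{basic} cannot give the conjecture.

The closest other work concerns \emph{galaxies}, that is, vertex-disjoint unions of stars directed away from their centers. A digraph containing a galaxy with $k$ arcs has a dominating set of size $n-k$. Amini, Havet, Huc and Thomass\'e~\cite{AHHT} proved that the arcs of a digraph of maximum total degree $3$ can be covered by three galaxies, and they conjectured the analogous statement for larger degrees. Their theorem implies the upper bound in Conjecture~\ref{CHC} for $r=3$. Gon\c{c}alves, Havet, Pinlou and Thomass\'e~\cite{GHPT} showed that $\Delta+1$ galaxies suffice when the maximum total degree is $\Delta$. This again gives $\frac{r+2}{r+1}\cdot\frac n2$.

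Our main result is a sharp bound that does not require regularity.

\begin{THM}\label{main}
Let $G$ be an $n$-vertex graph with minimum degree $\delta\ge 3$ and maximum degree $\Delta$. Then
\[
\Gamma_d(G)\le \frac{\Delta}{\Delta+\delta}\,n .
\]
If $\delta<\Delta$, then equality holds if and only if $G$ has a bipartition in which all vertices of one part have degree $\delta$ and all vertices of the other part have degree $\Delta$.
\end{THM}

The following examples show that the bound is attained.
\begin{itemize}
\item If $G$ has a bipartition as in the theorem, with $\delta\le\Delta$, then the part of degree $\delta$ is an independent set of size $\Delta n/(\Delta+\delta)$. By~\eqref{basic}, $\Gamma_d(G)$ is at least this large.
\item Let $n\ge 2r$ with $nr$ even, and take an $r$-regular bipartite graph with two parts of size $\lfloor n/2\rfloor$. If $n$ is odd, delete a matching of $r/2$ edges and join a new vertex to their $r$ ends. The resulting graph is $r$-regular, has $n$ vertices, and has an independent set of size $\lfloor n/2\rfloor$.
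\end{itemize}

The case $\delta=\Delta$ of Theorem~\ref{main} and the second example settle Conjecture~\ref{CHC}.

\begin{COR}\label{cor}
Let $r\ge 3$. Every orientation of an $n$-vertex $r$-regular graph has a dominating set of size at most $n/2$. Moreover, $M(n,r)=\lfloor n/2\rfloor$ whenever $n\ge 2r$ and $nr$ is even.
\end{COR}

For a factor-critical graph, the upper bound in~\eqref{basic} is $(n+1)/2$. The main step towards Theorem~\ref{main} is to improve this by one.

\begin{THM}\label{critical}
Let $H$ be a factor-critical graph with $n\ge 3$ vertices. If $H$ has at most one vertex of degree $2$, then $\Gamma_d(H)\le (n-1)/2$.
\end{THM}

Two vertices of degree $2$ cannot be allowed. For odd $n\ge5$, the fan obtained by joining one vertex to a path on $n-1$ vertices is factor-critical and has exactly two such vertices, and its directed domination number is $(n+1)/2$ by~\cite{CH}.

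Caro and Henning also asked whether there is a constant $c$ such that $m(n,r)\le cn/(r+1)$ for $r\ge 3$ \cite[Question~1]{CH}. The answer is negative. The random orientation used by Erd\H{o}s for Theorem~\ref{erdos} works in every graph of bounded degree.

\begin{THM}\label{lower}
Let $r>16$ and $t=\log r-2\log\log r$. Every $n$-vertex graph $G$ of maximum degree at most $r$ satisfies $\Gamma_d(G)>\frac{t}{r+t}\,n$.
\end{THM}

As noted in~\cite{CH}, disjoint copies of $K_{r+1}$ give $m(n,r)\le n\log(r+2)/(r+1)$ when $r+1$ divides $n$. For these $n$, we therefore have $m(n,r)=(1+o(1))\,n\log r/r$ as $r\to\infty$.

Section~\ref{sec2} derives Theorem~\ref{main} from Theorem~\ref{critical}, which is proved in Section~\ref{sec3}. Section~\ref{sec4} contains the proof of Theorem~\ref{lower}.

\section{Proof of Theorem~\ref{main}}\label{sec2}

In a digraph $D$, call a set $X\subseteq V(D)$ \emph{light} if $D[X]$ has a dominating set of size at most $|X|/2$. A disjoint union of light sets is light. In particular, $X$ is light if the underlying graph of $D[X]$ has a perfect matching.

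Let $D$ be an orientation of $G$. We use the following form of the Gallai--Edmonds theorem \cite[Theorem~2.2.3]{Di}: there is a set $S\subseteq V(G)$ such that every component of $G-S$ is factor-critical, and the vertices of $S$ have neighbors in pairwise distinct components of $G-S$. Let $B$ be the bipartite graph whose parts are $S$ and the set of components of $G-S$, in which $s\in S$ is adjacent to a component if $s$ has a neighbor in it. Thus $B$ has a matching that covers $S$.

Call a component of $G-S$ \emph{bad} if its vertex set is not light in $D$. Take a maximum matching in $B$ between $S$ and the bad components, and let $k$ be the number of bad components that it misses. By the deficiency version of Hall's theorem~\cite{Ore}, there is a possibly empty family $\mathcal F$ of bad components whose neighborhood $T\subseteq S$ in $B$ satisfies
\begin{equation}\label{hall}
k=|\mathcal F|-|T|.
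\end{equation}
Enlarge this matching along augmenting paths to a maximum matching $M$ of $B$. Augmenting never uncovers a vertex, so $M$ covers $S$ and misses at most $k$ bad components.

If $M$ matches a component $H$ to $s\in S$, then $G[V(H)\cup\{s\}]$ has a perfect matching, because $H$ is factor-critical. So $V(H)\cup\{s\}$ is light. An unmatched component that is not bad is light by definition. An unmatched bad component $H$ can be dominated by $(|H|+1)/2$ of its vertices, by~\eqref{basic}. These sets partition $V(G)$, and hence
\begin{equation}\label{gamma}
\gamma(D)\le \frac{n+k}{2}.
\end{equation}

For $H\in\mathcal F$, let $e(H)$ be the number of edges of $G$ with exactly one end in $H$. The other end of each such edge lies in $T$. Therefore
\begin{equation}\label{count}
n\ge |T|+\sum_{H\in\mathcal F}|H| \qquad\text{and}\qquad \Delta|T|\ge\sum_{H\in\mathcal F}e(H).
\end{equation}
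By~\eqref{hall} and~\eqref{count},
\begin{equation}\label{sum}
(\Delta-\delta)n-(\Delta+\delta)k
\;\ge\; 2\Delta|T|+\sum_{H\in\mathcal F}\big((\Delta-\delta)|H|-(\Delta+\delta)\big)
\;\ge\; \sum_{H\in\mathcal F}f(H),
\end{equation}
where
\[
f(H)=(\Delta-\delta)(|H|-1)+2\big(e(H)-\delta\big).
\]
We claim that $f(H)\ge 0$ for every $H\in \mathcal F$, and that $f(H)>0$ if $\delta<\Delta$ and $|H|>1$.

\medskip
{\bf Case 1:} $|H|\le 3$. If $|H|=1$, then $e(H)\ge\delta$. If $|H|=3$, then $e(H)\ge 3(\delta-2)\ge\delta$. The claim follows.

\medskip
{\bf Case 2:} $|H|\ge 5$. Since $H$ is bad, Theorem~\ref{critical} shows that at least two vertices have degree $2$ in $H$. So $e(H)\ge 2(\delta-2)\ge \delta-1$. If $\delta<\Delta$, then $f(H)\ge 4-2>0$. If $\delta=\Delta\ge 4$, then $e(H)\ge 2(\delta-2)\ge\delta$. If $\delta=\Delta=3$, then $e(H)=3|H|-2|E(H)|$ is odd and at least $2$, so again $e(H)\ge\delta$. This proves the claim.

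\medskip
By~\eqref{sum}, we get $k\le \frac{\Delta-\delta}{\Delta+\delta}\,n$. Now~\eqref{gamma} gives $\gamma(D)\le \Delta n/(\Delta+\delta)$.

Finally, suppose that $\delta<\Delta$ and $\gamma(D)=\Delta n/(\Delta+\delta)$. Then both inequalities in~\eqref{count} are equalities, and $f(H)=0$ for all $H\in\mathcal F$. So every member of $\mathcal F$ is a single vertex of degree $\delta$, and all other vertices of $G$ lie in $T$. Moreover, each vertex of $T$ has $\Delta$ neighbors outside $T$. This is the required bipartition. The converse is the first example after the statement of the theorem. \qed

\section{Proof of Theorem~\ref{critical}}\label{sec3}

Call a digraph \emph{totally odd} if it is strong and every strong set in it has odd size. A totally odd digraph has odd order and has no pair of opposite arcs. Call a vertex \emph{thin} if its indegree and its outdegree both equal $1$. We show that an orientation violating the bound of Theorem~\ref{critical} is totally odd, and then that it has two thin vertices.

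Let $D$ be strong and let $Z$ be a strong proper subset of $V(D)$. An \emph{ear} of $Z$ is a directed path $p_1\ldots p_m$ in $D-Z$, with $m\ge1$, such that $p_1$ has an inneighbor in $Z$ and $p_m$ has an outneighbor in $Z$. Since $D$ is strong, $Z$ has an ear. Adding the vertices of any ear to $Z$ gives a strong set.

The first lemma is a rooted form of a bound of Lee~\cite{Lee}.

\begin{LEM}\label{rooted}
If every vertex of a digraph $D$ can be reached from $x$, then $D$ has a dominating set that contains $x$ and has size at most $\lceil |D|/2\rceil$.
\end{LEM}

\begin{proof}
We use induction on $|D|$. Take a spanning tree of $D$ directed away from $x$. If it has depth at most $1$, use $\{x\}$. Otherwise, let $p\ne x$ be the parent of a deepest leaf. All children of $p$ are leaves. Delete $p$ and its children, apply the induction hypothesis, and add $p$ to the resulting set.
\end{proof}

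Gon\c{c}alves et al.~\cite{GHPT} proved that a strong digraph has a spanning galaxy if and only if it has a strong subdigraph of even order. The second half of the next proof is the analogue for domination of one direction of their result.

\begin{LEM}\label{odd}
Let $D$ be an orientation of a factor-critical graph $H$. If $V(D)$ is not light, then $D$ is totally odd.
\end{LEM}

\begin{proof}
We first show that $D$ is strong. Let $uv$ be an edge of $H$, and let $M_u$ and $M_v$ be perfect matchings of $H-u$ and $H-v$. The component of $M_u\cup M_v$ containing $u$ is a path from $u$ to $v$ of even length. Together with $uv$ it forms an odd cycle $C$, and $M_u$ contains a perfect matching of $H-V(C)$.

If $C$ is not directed in $D$, then some vertex of $C$ has arcs to both of its neighbors on $C$. These three vertices form a light set, and the rest of $C$ is empty or a path of even order. Then $V(D)$ is light, a contradiction. So every arc of $D$ lies on a directed cycle. Since $H$ is connected, $D$ is strong.

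Suppose now that $D$ has a strong set of even size. By Lemma~\ref{rooted}, every such set is light. Let $Z$ be a maximal set that is both strong and light. Then $Z\ne V(D)$, so $Z$ has an ear $p_1\ldots p_m$. The set $Z'=Z\cup\{p_1,\ldots,p_m\}$ is strong. By maximality it is not light, and so $|Z'|$ is odd. If $m$ were even, then $Z'$ would be a disjoint union of two light sets. Hence $m$ is odd and $|Z|$ is even.

Let $x\in Z$ be an inneighbor of $p_1$. By Lemma~\ref{rooted}, $D[Z]$ has a dominating set of size at most $|Z|/2$ that contains $x$. Adding $p_2,p_4,\ldots,p_{m-1}$ to it gives a dominating set of $D[Z']$ of size at most $(|Z'|-1)/2$. Thus $Z'$ is light, a contradiction.
\end{proof}

\begin{LEM}\label{arc}
Every totally odd digraph $D$ with $|D|\ge 3$ has an arc $pq$ with $d_D^+(p)=d_D^-(q)=1$.
\end{LEM}

\begin{proof}
Let $Z$ be a maximal strong proper subset of $V(D)$, and let $p_1\ldots p_m$ be an ear of $Z$. By maximality, every ear of $Z$ contains all vertices outside $Z$. Since $|D|$ and $|Z|$ are odd, $m$ is even, so $m\ge 2$. There is no arc from $Z$ to $p_i$ with $i>1$, no arc from $p_i$ to $Z$ with $i<m$, and no arc $p_ip_j$ with $j>i+1$, since each of these would give a shorter ear.

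Call an arc $p_jp_i$ with $j>i$ \emph{backward}. If there is no backward arc, then $p_1p_2$ is as required. Otherwise, choose a backward arc $p_jp_i$ with $j$ as small as possible. Then $i<m$ and no backward arc leaves $p_i$, so $d_D^+(p_i)=1$.

Suppose that $p_{i+1}$ has an inneighbor other than $p_i$. This inneighbor is some $p_\ell$ with $\ell>i+1$, and $\ell\ge j$ by the choice of $j$. The sets $\{p_i,\ldots,p_j\}$ and $\{p_{i+1},\ldots,p_\ell\}$ are strong and intersect, so their union $\{p_i,\ldots,p_\ell\}$ is strong. We have found two strong sets whose sizes differ by one, a contradiction. Hence $p_ip_{i+1}$ is as required.
\end{proof}

For the induction, it is not enough to know that there are two thin vertices, so we prove more.

\begin{LEM}\label{thin}
Let $D$ be totally odd with $|D|\ge 3$. For every $w\in V(D)$, there is a thin vertex outside $N_D^-[w]$, and there is a thin vertex outside $N_D^+[w]$.
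\end{LEM}

\begin{proof}
We use induction on $|D|$. If $|D|=3$, then $D$ is a directed triangle and the lemma holds. Let $|D|\ge5$, and take an arc $pq$ from Lemma~\ref{arc}. Put $X=N_D^-(p)$ and $Y=N_D^+(q)$. These sets are nonempty and avoid $\{p,q\}$, but they may intersect each other. Obtain $D'$ from $D-\{p,q\}$ by adding every missing arc $xy$ with $x\in X$, $y\in Y$ and $x\ne y$.

We check that $D'$ is totally odd. A directed path of $D$ between two vertices of $D'$ can meet $\{p,q\}$ only in a subpath $xpqy$, and this can be replaced by the arc $xy$. So $D'$ is strong. Let $Z$ be a strong set of $D'$. If $D'[Z]$ contains no added arc, then $Z$ is strong in $D$. Otherwise $Z$ meets both $X$ and $Y$, and $Z\cup\{p,q\}$ is strong in $D$. In both cases $|Z|$ is odd. Thus the induction hypothesis applies to $D'$. Note also that
\begin{equation}\label{keep}
\text{every thin vertex of $D'$ outside $X\cup Y$ is thin in $D$.}
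\end{equation}

{\bf Case 1:} $|X|\ge2$ and $|Y|\ge2$. We show that no thin vertex $z$ of $D'$ lies in $X\cup Y$. Suppose otherwise; by symmetry, let $z\in X$. Let $z^-$ and $z^+$ be the inneighbor and the outneighbor of $z$ in $D'$. They are distinct, since $D'$ has no opposite arcs. We have $Y\subseteq N_{D'}^+[z]$, so $Y=\{z,z^+\}$. Then $z\in Y$, so $X\subseteq N_{D'}^-[z]$ and $X=\{z,z^-\}$. It follows that $z^-z^+$ is an arc of $D'$. Hence $D'-z$ is strong and has even order, a contradiction.

By~\eqref{keep}, all thin vertices of $D'$ are thin in $D$. If $w\in V(D')$, then the two vertices given for $w$ by the induction hypothesis also work in $D$, because $D-\{p,q\}$ is a subdigraph of $D'$. If $w\in\{p,q\}$, then $N_D^-[w]\cup N_D^+[w]\subseteq X\cup Y\cup\{p,q\}$, so any thin vertex of $D'$ works.

\medskip
{\bf Case 2:} $|X|=1$ or $|Y|=1$. The statement of the lemma is unchanged by reversing all arcs, so we may assume that $Y=\{y\}$. Then $q$ is thin in $D$. By the induction hypothesis, $D'$ has a thin vertex $z\notin N_{D'}^-[y]$. Since $X\cup Y\subseteq N_{D'}^-[y]$, the vertex $z$ is thin in $D$ by~\eqref{keep}.

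If $q\in N_D^-[w]$, then $w\in\{q,y\}$. In this case $N_D^-[w]\subseteq N_{D'}^-[y]\cup\{p,q\}$, and so $z\notin N_D^-[w]$. If $q\in N_D^+[w]$, then $w\in\{p,q\}$. In this case $N_D^+[w]\subseteq\{p,q,y\}$, and so $z\notin N_D^+[w]$. Thus each of the two neighborhoods of $w$ misses $q$ or $z$.
\end{proof}

To finish the proof of Theorem~\ref{critical}, suppose that some orientation $D$ of $H$ has $\gamma(D)>(n-1)/2$. Since $n$ is odd, $V(D)$ is not light. By Lemma~\ref{odd}, $D$ is totally odd. By Lemma~\ref{thin}, $D$ has a thin vertex $w$. Applying that lemma to $w$ gives a second thin vertex. Both have degree $2$ in $H$, contrary to the hypothesis. \qed

\section{Proof of Theorem~\ref{lower}}\label{sec4}

Since $r>16$, we have $0<t<\log r$. Put $\sigma=t/(r+t)$, and orient the edges of $G$ independently and uniformly at random.

Fix $S\subseteq V(G)$ with $s=|S|\le\sigma n$. For $v\notin S$, let $d_v$ be the number of neighbors of $v$ in $S$. The vertex $v$ has no inneighbor in $S$ with probability $2^{-d_v}$. These events are independent for distinct $v\notin S$, since they depend on disjoint sets of edges. The average of the numbers $d_v$ is at most $rs/(n-s)\le t$. By convexity,
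\[
\sum_{v\notin S}2^{-d_v}\ge (n-s)2^{-t}\ge \frac{rn}{r+t}\cdot\frac{(\log r)^2}{r}=\frac{n(\log r)^2}{r+t}.
\]
Hence the probability that $S$ is dominating is
\begin{equation}\label{prob}
\prod_{v\notin S}\big(1-2^{-d_v}\big)\le\exp\Big(-\frac{n(\log r)^2}{r+t}\Big).
\end{equation}

The number of sets $S$ with $|S|\le\sigma n$ is at most
\begin{equation}\label{sets}
\sigma^{-\sigma n}(1+\sigma)^n\le (e/\sigma)^{\sigma n}=\exp\Big(\frac{n\,\varphi(t)}{r+t}\Big),
\qquad\text{where }\ \varphi(x)=x\ln\Big(e\Big(1+\frac rx\Big)\Big).
\end{equation}
The function $\varphi$ is increasing for $x>0$. Also $e(1+r/\log r)\le e(r/16+r/4)<r$. Therefore
\[
\varphi(t)<\varphi(\log r)<\log r\cdot\ln r<(\log r)^2.
\]
By~\eqref{prob} and~\eqref{sets}, the expected number of dominating sets of size at most $\sigma n$ is less than $1$. So some orientation of $G$ has no such set, and $\Gamma_d(G)>\sigma n$. \qed

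\end{document}
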